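\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{fact}[teo]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mld}{mld}

\begin{document}

\title[Smooth fillings and isolated singularities]{Smooth fillings for degenerations with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

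\begin{abstract}
A family of surfaces acquiring ADE singularities becomes smooth after a finite base change and a modification of the central fiber. Friedman's filling-in problem asks when other degenerations behave in this way. We show that, in dimension at least three, a smoothing of a singular canonically polarized or Calabi--Yau variety with isolated rational complete intersection singularities cannot be filled in by any compact complex manifold, after any base change. The total space may be singular, and the new fiber is not assumed to be K\"ahler. When the total space is smooth, we also exclude K\"ahler fillings for all non-ruled central fibers with isolated singularities. There is one exception, which does occur: odd dimensional nodes with homologically trivial vanishing cycles.
\end{abstract}
\maketitle

\section*{Introduction}
If a degenerating family of projective manifolds can be completed to a smooth family after a base change, then its monodromy has finite order. In several important situations the converse is true. It holds for abelian varieties and, up to birational modifications, for hyper-K\"ahler manifolds \cite{klsv}. For surfaces acquiring ADE singularities, a smooth completion is provided by Brieskorn's simultaneous resolution \cite{brieskorn}. Finite monodromy is also common in higher dimension: it occurs for a node in every even dimension, and for an $A_2$ singularity in every odd dimension.

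This leads to the following case of the filling-in problem of Friedman (\cite{friedman1}, \cite{friedman2}; see also Morgan \cite{morgan}): {\it Can a central fiber of dimension at least three with isolated singularities be replaced, after a finite base change, by a compact complex manifold?} Negative answers are known for certain Lefschetz degenerations (Voisin \cite{voisin}, Lunardon--Nicaise \cite{ln}) and for projective fillings of Gorenstein terminal minimal threefolds (Wang \cite{wang}). Most recently, Eriksson--Freixas i Montplet \cite{ef} have excluded K\"ahler fillings of Calabi--Yau degenerations with smooth total space, for several classes of terminal singularities. The restriction to K\"ahler fillings is a real one: in every dimension $n\ge 4$, smooth limits of canonically polarized or Calabi--Yau manifolds can fail to be K\"ahler (Li \cite{li1}, \cite{li2}).

Our main result applies to all isolated local complete intersection (lci) singularities. In the statement, a \emph{smooth filling} allows an arbitrary finite base change and an arbitrary compact complex manifold as the new fiber (Definition \ref{dfnfill}).

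\begin{mainthm}
Let $\sX\to \Delta$ be a projective smoothing of a singular variety $X_0$ of dimension $n\ge 3$ with isolated lci singularities. Assume that $X_0$ is not ruled.
\begin{enumerate}
\item If $K_{X_0}$ is ample or numerically trivial, there is no smooth filling.
\item If $K_{X_0}$ is nef, there is no K\"ahler filling. There is no smooth filling at all if, in addition, $n$ is odd or some singularity of $X_0$ is not of type ADE.
\item If $\sX$ is smooth, then whatever $K_{X_0}$ may be, a K\"ahler filling can exist only if $n$ is odd and all the singularities are nodes whose vanishing cycles are zero in $H_n(X_t,\bQ)$.
\end{enumerate}
\end{mainthm}

Parts (1) and (2) are Corollary \ref{cormain}, and part (3) is contained in Theorem \ref{teodescent}. When $K_{X_0}$ is nef and the singularities are rational, $X_0$ is automatically not ruled. In particular, the question has a negative answer for every smoothing of a singular hypersurface of degree at least $n+2$ in $\bP^{n+1}$ with isolated rational singularities. For canonically polarized varieties we also treat isolated singularities that are not lci: a smooth filling then exists if and only if there is a simultaneous resolution (Corollary \ref{corsim}).

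Neither the lci hypothesis nor the hypothesis that $X_0$ is not ruled can be dropped, and the exception in (3) occurs (Section \ref{secex}). The cases that we do not decide are listed in \S\ref{secopen}.

\subsection*{Outline of the paper}
Section \ref{secprelim} collects what we need on Milnor fibers and $E$-functions. In Section \ref{secmero} we show that a smooth filling $\sY$ can be assumed to be bimeromorphic to $\sX$. When $K_{X_0}$ is nef, the canonical bundles of the two models then differ along a closed subset $Z$ of the new fiber. In Section \ref{seccan} we give conditions under which $Z$ is either empty or of dimension greater than $n/2$.

The obstruction is found in Section \ref{secobs}, by computing the Hodge numbers of the new fiber in two ways: as a deformation of $X_t$, and as a birational model of $X_0$. A comparison of leading terms shows that the Milnor lattices are definite, so that the singularities are of type ADE, and then that $\dim Z=n/2$. After discussing related work in Section \ref{secother}, we prove part (3) in Section \ref{secdescent} by showing that the filling descends along the base change. Section \ref{secex} contains the examples.

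\subsection*{Notation and conventions}
We work with complex analytic spaces. We write $\Delta$ for a disc with coordinate $t$, which we shrink freely, and $\Delta^*=\Delta\setminus\{0\}$. A \textbf{degeneration} is a flat family $\sX\subseteq \bP^b\times \Delta\to\Delta$ such that $X_t$ is smooth for $t\ne 0$, the fiber $X_0$ is a normal variety of dimension $n\ge 3$ whose singular locus $\Sigma$ is finite and non-empty, and $K_{\sX}$ is $\bQ$-Cartier. The last condition is automatic if $X_0$ is lci. The base change by $t=s^m$ is again a degeneration, with the same central fiber, and is denoted $\sX^{(m)}$.

A variety is \textbf{ruled} if it is birational to a product with $\bP^1$. An \textbf{ADE singularity} is one with equation
\begin{equation}\label{eqnade}
g(z_1,z_2)+z_3^2+\ldots+z_{n+1}^2=0,
\end{equation}
where $g$ defines a simple plane curve singularity. The minimal log discrepancy of $X_0$ at $x$ is denoted $\mld(x)$.

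We use the \textbf{negativity lemma} in the following form \cite[Lemma 3.39]{km}. Let $p$ be a projective bimeromorphic morphism of normal spaces, and let $D$ be a $p$-exceptional $\bQ$-Cartier divisor such that $-D$ is $p$-nef. Then $D$ is effective, and each fiber of $p$ is either contained in $\Supp D$ or disjoint from it. The proof is local on the target and applies in the analytic category.

\section{Milnor fibers and $E$-functions}\label{secprelim}
Here we recall the standard results that enter the two computations of Section \ref{secobs}.

\subsection{Vanishing cohomology}
Let $\sX\to\Delta$ be a degeneration. Let $F_x$ be its Milnor fiber at $x\in\Sigma$, and let $H^i_{\lim}$ be the limit mixed Hodge structure on $H^i(X_t,\bQ)$.

\begin{fact}\label{factvan}
\begin{enumerate}
\item The groups $H^i(F_x)$ vanish for $i>n$. They carry mixed Hodge structures, and there is an exact sequence of mixed Hodge structures, compatible with monodromy,
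\begin{equation}\label{eqnvan}
\ldots\to H^i(X_0)\to H^i_{\lim}\to \bigoplus_{x\in\Sigma}\tilde H^i(F_x)\to H^{i+1}(X_0)\to\ldots
\end{equation}
\item The weights of $H^i(X_0)$ are at most $i$. For $i>n$ it is pure of weight $i$.
\item If the monodromy is trivial, then $H^i_{\lim}$ is pure of weight $i$, it has the Hodge numbers of $H^i(X_t)$, and its primitive part satisfies the Hodge--Riemann relations.
\item If $x$ is lci, then $F_x$ has the homotopy type of a bouquet of $\mu_x\ge 1$ spheres of dimension $n$.
\end{enumerate}
\end{fact}

For (1) and (2) see \cite{steenbrink}, \cite{navarro} and \cite{ps}. For (3) see \cite{schmid}, and for (4) see \cite[Ch.~5]{looijenga}.

\subsection{ADE singularities}
We need one characterization of these singularities, and one estimate.

\begin{fact}\label{factade}
Let $x$ be an isolated lci singularity of even dimension $n\ge 4$. If the intersection form on $H_n(F_x,\bQ)$ is definite, then $x$ is of type ADE. If $x$ is of type ADE, then $\mld(x)\ge n-1$.
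\end{fact}

For hypersurfaces the first statement is classical (see \cite{durfee}). Suppose that $x$ is not a hypersurface singularity, so that it has $c\ge 2$ equations, all without linear terms. Add small general linear forms to $c-2$ of them and small general quadratic forms to the other two. This gives a nearby singularity whose tangent cone is the cone over a smooth intersection $B$ of two quadrics in $\bP^{n+1}$. Its link is a circle bundle over $B$, and $B$ has non-zero primitive cohomology in degree $n-1$. Hence its Milnor lattice is degenerate. This lattice embeds in that of $x$ (see \cite[Ch.~7]{looijenga}), which therefore is not definite.

For the estimate, cut \eqref{eqnade} successively by $z_1=0,\ldots,z_{n-2}=0$. All the sections are normal, and the last is a surface node, with minimal log discrepancy $1$. By inversion of adjunction for lci varieties \cite[Theorem 1.1]{em}, each cut lowers the minimal log discrepancy by at least $1$.

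\subsection{The change of variables formula}\label{secE}
For a mixed Hodge structure $H$ put $e(H)=\sum h^{p,q}(H)u^pv^q$. For an algebraic space $S$ of finite type over $\bC$, let $E(S)=\sum(-1)^ie(H^i_c(S))$ be its Hodge--Deligne polynomial, which is additive over stratifications. Set $w=uv$.

A compact Moishezon manifold $M$ is an algebraic space \cite{artin}. Its cohomology has a Hodge decomposition \cite{deligne}, and $E(M)=\sum(-1)^{p+q}h^q(M,\Omega_M^p)u^pv^q$.

Let $V$ be a smooth variety of dimension $n$, and let $\bigcup D_j$ be a simple normal crossing (SNC) divisor on $V$. For a set of indices $J$, let $D_J^\circ$ be the set of points lying on the $D_j$ with $j\in J$ and on no others. Given rational numbers $c_j\ge 0$ and a constructible subset $T\subseteq V$, define
$$
I(T,c)=\sum_J E(D_J^\circ\cap T)\prod_{j\in J}\frac{w-1}{w^{c_j+1}-1}.
$$

\begin{fact}\label{factchange}
Let $h:V\to M$ be a proper birational morphism to a smooth algebraic space, with $K_{V/M}=\sum c_jD_j$. Then $I(h^{-1}(S),c)=E(S)$ for every constructible subset $S\subseteq M$.
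\end{fact}

For varieties this is the change of variables formula of motivic integration (\cite{dl}; see also \cite{batyrev}). In general there is an \'etale map from a scheme $U\to M$ that has a section over each stratum of some finite stratification of $M$ (see \cite[II.6]{knutson}). One applies the formula on $U$ to the images of the pieces of $S$ under these sections, and adds the results.

We give $u$ and $v$ degree $1$, so that $w$ has degree $2$. The \emph{leading form} of a fraction is the quotient of the top degree parts of its numerator and denominator. Suppose that $T$ is a non-empty union of some of the $D_j$. If $\emptyset\neq D_J^\circ\subseteq T$, the corresponding term of $I(T,c)$ has as leading form a positive multiple of $w^{n-\sum_{j\in J}(c_j+1)}$. These forms cannot cancel, and so
\begin{equation}\label{eqnlead}
I(T,c)\text{ has leading form }\lambda\, w^{\,n-\min\{c_j+1\,:\,D_j\subseteq T\}},\qquad \lambda>0.
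\end{equation}

\section{Smooth fillings and meromorphic fillings}\label{secmero}

\begin{dfn}[Smooth filling]\label{dfnfill}
A \textbf{smooth filling} of a degeneration $\sX\to\Delta$ consists of an integer $m\ge 1$, a proper holomorphic submersion $\rho:\sY\to\Delta$, and an isomorphism $\varphi:\sY|_{\Delta^*}\to\sX^{(m)}|_{\Delta^*}$ over $\Delta^*$. It is a \textbf{K\"ahler filling} if $Y_0$ is K\"ahler. It is \textbf{meromorphic} if $\varphi$ extends to a bimeromorphic map $\sY\dashrightarrow\sX^{(m)}$.
\end{dfn}

The goal of this section is the following reduction.

\begin{pro}\label{promero}
If $\sX\to\Delta$ has a smooth filling, then it has a meromorphic smooth filling with the same central fiber $Y_0$.
\end{pro}

This is close to the results on limits of projective manifolds in Popovici \cite{pop1}, \cite{pop2} and Rao--Tsai \cite{rt}. The strategy of bounding the volumes of divisors by means of Gauduchon metrics and positivity is Popovici's. We include a proof of the precise statement that we need.

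\begin{proof}
Replace $\sX$ by $\sX^{(m)}$, and let $L=\varphi^*\sO(1)$.

\emph{Step 1: a bound on volumes.} The classes $c_1(L|_{Y_t})$, $t\ne0$, are the restrictions of a single class $\alpha\in H^2(\sY,\bR)$. Represent it by a closed real form $a$. The class of $a^{0,2}$ in $H^2(\sY,\sO)=H^0(\Delta,R^2\rho_*\sO)$ vanishes over $\Delta^*$, since there the sheaf is locally free with fibers $H^2(Y_t,\sO)$ and $\alpha|_{Y_t}$ has type $(1,1)$. By coherence, this class is killed by a power of $t$. Thus
$$t^k a^{0,2}=\bar\partial\beta$$
for some $k\ge 0$ and some smooth $(0,1)$-form $\beta$ on $\sY$.

Choose Hermitian metrics $\gamma_t$ on $Y_t$ that depend smoothly on $t\in\Delta$ and satisfy $\partial\bar\partial\gamma_t^{n-1}=0$ (\cite{gauduchon}, \cite[\S2]{pop1}). For $t\ne0$, the form $a-d(t^{-k}\beta+\bar t^{-k}\bar\beta)$ restricts on $Y_t$ to a closed $(1,1)$-form in the class $c_1(L|_{Y_t})$. By the $\partial\bar\partial$-lemma on $Y_t$ and the Poincar\'e--Lelong formula, every divisor $D$ in the linear system of $L|_{Y_t}$ has volume
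$$
\operatorname{vol}(t):=\int_D\gamma_t^{n-1}=\int_{Y_t}a\wedge\gamma_t^{n-1}-2\operatorname{Re}\big(t^{-k}f(t)\big),\qquad f(t)=\int_{Y_t}d\beta\wedge\gamma_t^{n-1}.
$$
The first integral on the right and the function $f$ are smooth on all of $\Delta$. Write $t=re^{\sqrt{-1}\theta}$ and expand $f$ to order $k$. We obtain
$$
\operatorname{vol}(t)=\sum_{\ell=1}^k r^{-\ell}P_\ell(\theta)+O(1),
$$
where $P_\ell$ is a real trigonometric polynomial coming from the monomials $t^{i-k}\bar t^{j}$ with $i+j=k-\ell$. The frequencies $i-k-j$ are non-zero, so $P_\ell$ has mean zero. If some $P_\ell$ were non-zero, then the one with largest $\ell$ would take a negative value, and $\operatorname{vol}(t)$ would tend to $-\infty$ along a ray. As volumes are positive, all the $P_\ell$ vanish. Hence $\operatorname{vol}(t)$ is bounded near $0$.

\emph{Step 2: a line bundle on $\sY$.} Take $t_i\to 0$ in $\Delta^*$, and divisors $D_i\subset Y_{t_i}$ as above. By Step 1 and Bishop's compactness theorem, a subsequence converges in the relative cycle space of $\sY/\Delta$ (\cite{barlet}, \cite{fujiki1}). This is a complex space, so there is a holomorphic arc through the limit point on which $t$ is not constant. Make the corresponding base change. The arc now defines a divisor on the manifold $\sY$, and hence a line bundle $M$, with $c_1(M|_{Y_t})=\alpha|_{Y_t}$. In particular $M$ is ample on $Y_t$ for $t\neq0$.

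Finitely many sections over $\sY$ of a high power of $M$ embed one such fiber. They therefore embed all fibers outside a discrete subset of $\Delta$. After shrinking, we get a bimeromorphic map from $\sY$ to a flat family $\sY^\sharp\subseteq\bP^{b'}\times\Delta$ that is an isomorphism over $\Delta^*$.

\emph{Step 3: changing $\varphi$.} The graphs of the $\varphi_t$ lie in a part $\sH$ of the relative Hilbert scheme of $\sY^\sharp\times_\Delta\sX$ with fixed Hilbert polynomial, and $\sH$ is proper over $\Delta$. The graphs of isomorphisms between fibers over $\Delta^*$ form the complement $\sH^\circ$ of a closed analytic subset. By properness, the closure of $\sH^\circ$ contains a point over $0$. Choose an arc through this point whose other points lie in $\sH^\circ$. After the corresponding base change, the universal family gives the graph of a bimeromorphic map $\sY^\sharp\dashrightarrow\sX$ that is an isomorphism over $\Delta^*$.
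\end{proof}

\section{Comparison of the canonical bundles}\label{seccan}
Throughout this section $\sX\to\Delta$ is a degeneration with $X_0$ not ruled, and $\sY$ is a meromorphic smooth filling. We replace $\sX$ by $\sX^{(m)}$. Let $\Gamma$ be the normalization of the graph of $\sY\dashrightarrow\sX$, with projections
$$\sY\xleftarrow{\ p\ }\Gamma\xrightarrow{\ q\ }\sX.$$
Both are isomorphisms over $\Delta^*$ and have connected fibers, and $p$ is projective.

\subsection{The difference of the canonical divisors}\label{secR}

\begin{lem}\label{lembir}
The strict transforms of $X_0$ and $Y_0$ in $\Gamma$ coincide. In particular $Y_0$ is Moishezon and birational to $X_0$.
\end{lem}

\begin{proof}
This is Abhyankar's argument, as used in \cite{mm}. By Hironaka's theorem, $\Gamma$ is dominated by a sequence of blow-ups of $\sY$ with smooth centers. If the strict transform of $X_0$ were $p$-exceptional, it would be bimeromorphic to the projectivization of a vector bundle of rank at least $2$ on a compact manifold. That manifold would be Moishezon, and so $X_0$ would be ruled. Hence the strict transform of $X_0$ maps onto $Y_0$.
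\end{proof}

Denote the common strict transform by $X'$. Both $p$ and $q$ are isomorphisms at its general point. Choose $\nu$ such that $\nu K_\sX$ is Cartier, and let $\sigma_\sX$ and $\sigma_\sY$ be local generators of $\nu K_\sX$ and $\nu K_\sY$. The meromorphic functions $q^*\sigma_\sX/p^*\sigma_\sY$ are the local equations of a Cartier divisor $\nu R$, and
$$R\sim_\bQ p^*K_\sY-q^*K_\sX.$$
The divisor $R$ is supported over $0$ and does not contain $X'$. Thus it is exceptional for both $p$ and $q$.

Let $V\to X'$ be a projective resolution, with induced morphisms $p_0:V\to Y_0$ and $q_0:V\to X_0$. We choose it so that the exceptional loci of $p_0$ and $q_0$ lie in an SNC divisor $\bigcup D_j$, and so that $T_x:=q_0^{-1}(x)$ is a divisor for each $x\in\Sigma$. Write
$$K_V=q_0^*K_{X_0}+\sum a_jD_j=p_0^*K_{Y_0}+\sum b_jD_j.$$
Since $Y_0$ is smooth, $b_j+1\ge \operatorname{codim}_{Y_0} p_0(D_j)$; in particular $b_j\ge0$. Dividing $\sigma_\sX$ and $\sigma_\sY$ by $dt^{\otimes\nu}$ gives generators of $\nu K_{X_0}$ and $\nu K_{Y_0}$, and does not change their ratio. Therefore
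\begin{equation}\label{eqnRV}
R|_V=\sum(a_j-b_j)D_j.
\end{equation}

\subsection{The minimal case}\label{secZ}
Assume now that $K_{X_0}$ is nef. Then $-R$ is $p$-nef. By the negativity lemma $R$ is effective, and
$$\Supp R=p^{-1}(Z),\qquad\text{where } Z:=p(\Supp R)\subsetneq Y_0.$$
Put $T=p_0^{-1}(Z)=\Supp (R|_V)$. By \eqref{eqnRV}, $T$ is a union of some of the $D_j$, and
\begin{equation}\label{eqnab}
a_j>b_j\ \text{ if } D_j\subseteq T,\qquad a_j=b_j\ \text{ otherwise.}
\end{equation}

\begin{pro}\label{prodim}
Assume that $K_{X_0}$ is nef.
\begin{enumerate}
\item If $K_{X_0}$ is numerically trivial, then $Z=\emptyset$.
\item If $K_{X_0}$ is ample, then $p$ is an isomorphism over $\sY\setminus Z$, and either $Z=\emptyset$ or $\dim Z>n/2$.
\item If $Y_0$ is K\"ahler, then either $Z=\emptyset$ or $\dim Z>n/2$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) The negativity lemma applies to both $R$ and $-R$.

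(2) The map $\Gamma\to\sY\times\sX$ is finite, so $R$ is negative on every curve contracted by $p$. Hence $p$ is finite over $\sY\setminus Z$, and so is an isomorphism there.

Suppose that $Z\ne\emptyset$. Put $Z'=q(\Supp R)$, $k=\dim Z$ and $k'=\dim Z'$. As $\Supp R$ has dimension $n$ and is finite over $Z\times Z'$, we have
$$k+k'\ge n.$$
Both $k$ and $k'$ are at most $n-1$, and so $k'\ge1$. It suffices to prove that $k>k'$.

We claim that $q^{-1}(x)\subseteq\Supp R$ for every $x\in Z'\setminus\Sigma$. Suppose that $z\in q^{-1}(x)$ is not in $\Supp R$. Near $z$ the map $q$ is then a map of manifolds with non-zero Jacobian. Thus $z$ is an isolated point of the connected set $q^{-1}(x)$, so $q^{-1}(x)=\{z\}$. This contradicts $x\in Z'$, and proves the claim.

Let $B$ be a component of $Z'$ of dimension $k'$; it is not contained in $\Sigma$. The blow-up of $X_0$ along $B$ has a unique exceptional divisor dominating $B$ (if $k'=n-1$, we take $B$ itself). We may choose $V$ so that this divisor appears as $D_1$. Then $a_1+1=n-k'$. By the claim, $D_1\subseteq T$. Hence $p_0(D_1)\subseteq Z$, and \eqref{eqnab} gives
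$$n-k\le b_1+1<a_1+1=n-k'.$$

(3) Being K\"ahler and Moishezon, $Y_0$ is projective. Suppose that $Z\neq\emptyset$. The divisor $R|_V\equiv p_0^*K_{Y_0}-q_0^*K_{X_0}$ is effective and non-zero. It is $q_0$-exceptional, since $a_j>0$ on its components. By the negativity lemma it is not $q_0$-nef, and so $K_{Y_0}$ is not nef. By the cone theorem, $Y_0$ contains rational curves $C$ with $K_{Y_0}\cdot C<0$. Choose one of minimal degree with respect to a fixed ample divisor.

The normalization $\bP^1\to C\subset\sY$ has a space of deformations of dimension at least $-K_\sY\cdot C+n+1\ge n+2$. Since $K_{X_0}$ is nef, $K_{Y_t}$ is nef for very general $t$, so these deformations remain in $Y_0$. Thus $C$ moves in a family of rational curves on $Y_0$ of dimension at least $n-1$.

All members of this family lie in $Z$. Indeed, a curve not contained in $Z$ is the image of a curve on $V$ not contained in $T$, and on such a curve $q_0^*K_{X_0}+R|_V$ has non-negative degree. Moreover, no member can degenerate to a reducible or non-reduced cycle, because one of the components would be a $K_{Y_0}$-negative rational curve of smaller degree. By bend-and-break \cite[II.5]{kollar}, only finitely many members pass through two given distinct points. Hence $(n-1)+2\le 2\dim Z$.
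\end{proof}

\section{The Hodge theoretic obstruction}\label{secobs}
We now bound $\dim Z$ from above. The same computation determines the singularities of $X_0$.

\begin{teo}\label{teoobs}
Let $\sX\to\Delta$ be a degeneration with $K_{X_0}$ nef and $X_0$ not ruled. Let $\sY$ be a meromorphic smooth filling, and let $Z\subset Y_0$ be as in \S\ref{secZ}.
\begin{enumerate}
\item We have $\dim Z\le n/2$, and $\mld(x)\ge n/2$ for all $x\in\Sigma$.
\item If $X_0$ is lci, then $n$ is even, all the singularities are of type ADE, and $\dim Z=n/2$.
\end{enumerate}
\end{teo}

\begin{proof}
We keep the notation of Section \ref{seccan}. In particular the base change has been made, so the monodromy is trivial.

The manifolds $Y_0$ and $X_t$ have the same Betti numbers, and both have a Hodge decomposition. By semicontinuity they have the same Hodge numbers. Fact \ref{factvan} therefore gives
$$
E(Y_0)=\sum_i(-1)^ie(H^i_{\lim})=E(X_0\setminus\Sigma)+\sum_{x\in\Sigma}\sum_{i=0}^n(-1)^ie(H^i(F_x)).
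$$
On the other hand, apply Fact \ref{factchange} to $p_0$, and to $q_0$ over $X_0\setminus\Sigma$. Using \eqref{eqnab}, we get
\begin{align*}
E(Y_0)=I(V,b)&=I(V,a)+I(T,b)-I(T,a)\\
&=E(X_0\setminus\Sigma)+\sum_{x\in\Sigma}I(T_x,a)+I(T,b)-I(T,a).
\end{align*}
Comparing the two expressions, we obtain
\begin{equation}\label{eqnmain}
\sum_{x\in\Sigma}\sum_{i=0}^n(-1)^ie(H^i(F_x))=\sum_{x\in\Sigma}I(T_x,a)+\big(I(T,b)-I(T,a)\big).
\end{equation}

Consider the right hand side. By \eqref{eqnlead}, the leading form of $I(T_x,a)$ is a positive multiple of $w^{n-\mld(x)}$. If $Z\ne\emptyset$, then $I(T,a)$ has smaller degree than $I(T,b)=E(Z)$, by \eqref{eqnlead} and \eqref{eqnab}. The leading form of the term in parentheses is then a positive multiple of $w^{\dim Z}$. So the right hand side has leading form
\begin{equation}\label{eqnd}
\lambda w^d,\qquad \lambda>0,\qquad d=\max\Big\{\dim Z,\ \max_{x\in\Sigma}\big(n-\mld(x)\big)\Big\},
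\end{equation}
where $\dim\emptyset=-\infty$.

Now consider the left hand side, and put $H=\bigoplus_x H^n(F_x)$. By Fact \ref{factvan}, $H^i(F_x)$ has weights at most $i+1$. Thus the left hand side is a polynomial in $u,v$ of degree at most $n+1$, and its part of degree $n+1$ is $(-1)^ne(\operatorname{Gr}^W_{n+1}H)$. If this part were non-zero, it would equal $\lambda w^{(n+1)/2}$. The exponent would force $n$ to be odd, and the sign would force $n$ to be even. Hence $\operatorname{Gr}^W_{n+1}H=0$ and $d\le n/2$. This proves (1).

Assume that $X_0$ is lci. Then $H\neq0$, and the left hand side of \eqref{eqnmain} is $\#\Sigma+(-1)^ne(H)$. By Fact \ref{factvan} the only possible weights of $H$ are $n$ and $n+1$, so $H$ is pure of weight $n$. Therefore
$$(-1)^ne(H)=\lambda w^d.$$
It follows that $n$ is even, that $d=n/2$, and that $H$ is of type $(n/2,n/2)$. In particular $n\ge4$.

Since $H^{n+1}(X_0)$ is pure of weight $n+1$, the map $H^n_{\lim}\to H$ in \eqref{eqnvan} is surjective. Dually, $H_n(F_x,\bQ)$ embeds isometrically in $H^n_{\lim}$. Its image is the orthogonal complement of the kernel of $H^n_{\lim}\to H^n(F_x)$, and so is a Hodge substructure of type $(n/2,n/2)$. The image is also primitive, because its product with the hyperplane class comes from $H_{n-2}(F_x)=0$. By the Hodge--Riemann relations, the intersection form on $H_n(F_x,\bQ)$ is definite.

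By Fact \ref{factade}, each $x\in\Sigma$ is of type ADE, and $n-\mld(x)\le 1<n/2$. Since $d=n/2$, formula \eqref{eqnd} leaves only the possibility $\dim Z=n/2$.
\end{proof}

\begin{cor}\label{cormain}
Let $\sX\to\Delta$ be a degeneration such that $X_0$ is lci and not ruled, and $K_{X_0}$ is nef. Then there is no K\"ahler filling. There is no smooth filling in any of the following cases: $K_{X_0}$ is ample; $K_{X_0}$ is numerically trivial; $n$ is odd; some singularity of $X_0$ is not of type ADE.
\end{cor}

\begin{proof}
By Proposition \ref{promero} we may assume that the filling is meromorphic. Theorem \ref{teoobs}(2) excludes the last two cases, and gives $\dim Z=n/2$. In the remaining cases this contradicts Proposition \ref{prodim}.
\end{proof}

\begin{rem}
Rational lci singularities are canonical. If $X_0$ has such singularities and $K_{X_0}$ is nef, then a resolution of $X_0$ has pseudo-effective canonical class. Hence $X_0$ is not ruled, and the corollary applies.
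\end{rem}

By a \emph{simultaneous resolution} we mean a proper morphism $\sY\to\sX^{(m)}$, for some $m$, that is an isomorphism outside $\Sigma$ and has $\sY$ smooth over $\Delta$. Its existence depends only on the germs of $\sX\to\Delta$ at the singular points.

\begin{cor}\label{corsim}
Let $\sX\to\Delta$ be a degeneration with $K_{X_0}$ ample and $X_0$ not ruled, but not necessarily lci. Then there is a smooth filling if and only if there is a simultaneous resolution.
\end{cor}

\begin{proof}
A simultaneous resolution is a smooth filling. Conversely, take a smooth filling, which we may assume to be meromorphic. By Theorem \ref{teoobs}(1) and Proposition \ref{prodim}(2), $Z$ is empty and $p$ is an isomorphism. Since $R=0$, the resulting proper bimeromorphic morphism $\sY\to\sX^{(m)}$ has non-zero Jacobian over the complement of $\Sigma$. It is therefore an isomorphism there.
\end{proof}

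\section{Connections with other work}\label{secother}

\subsection{Earlier obstructions}
Voisin's obstruction \cite{voisin} comes from the variation of Hodge structure, and Wang's \cite[\S6]{wang} from the birational geometry of minimal threefolds. Lunardon--Nicaise \cite{ln} used motivic integration for this problem, through the motivic zeta function of a $K$-trivial variety. The obstruction of \cite{ef} is the growth rate of the BCOV invariant. For Calabi--Yau degenerations with smooth total space, it is shown there to be non-zero in two cases. One is that of terminal Brieskorn--Pham singularities. The other is that of singularities with minimal spectral number greater than $3/2$ that satisfy Hertling's variance conjecture, which includes the ADE singularities. The results of \cite{wang} and \cite{ef} also allow the general fiber to be replaced by another minimal model, a variant that we do not consider.

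In our argument, $I(V,a)$ is Batyrev's stringy $E$-function of $X_0$ \cite{batyrev}. Its use to compare birational models goes back to Batyrev, Kontsevich and Wang \cite{wangtop}.

\subsection{Deformations of extremal rays}
The opposition between Proposition \ref{prodim}(3) and Theorem \ref{teoobs}(1) is modeled on Wi\'sniewski's work on nef values in smooth projective families \cite{wisniewski}. There too, Mori theory bounds a locus of rational curves from below and Hodge theory bounds it from above. Proposition \ref{prodim}(2) supplies the lower bound when $Y_0$ is not projective.

\subsection{The remaining cases}\label{secopen}
For non-ruled lci central fibers with $K_{X_0}$ nef, one case is not decided here. It is that of non-K\"ahler fillings when $n$ is even, all the singularities are of type ADE, and $K_{X_0}$ is neither ample nor numerically trivial. When $K_{X_0}$ is not nef we have only the results of the next section. We prove no obstruction for ruled central fibers.

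\section{Descent of smooth fillings}\label{secdescent}
In this section we drop all hypotheses on $K_{X_0}$, and assume instead that $\sX$ is smooth. The singularities of $X_0$ are then hypersurface singularities. We show that the Galois group of the base change acts on the filling. The volume argument below is that of Burns--Rapoport \cite{br} and Fujiki \cite{fujiki2}; a similar descent for K3 surfaces is carried out in \cite{lm}.

\begin{teo}\label{teodescent}
Let $\sX\to\Delta$ be a degeneration with $\sX$ smooth and $X_0$ not ruled. Suppose that there is a smooth filling, and that one of the following holds:
\begin{itemize}
\item[(a)] $Y_0$ is K\"ahler;
\item[(b)] $b_2(X_t)=1$ and $X_0$ has terminal singularities.
\end{itemize}
Then there is a smooth filling with $m=1$. Moreover $n$ is odd, and every singularity of $X_0$ is a node whose vanishing cycle is zero in $H_n(X_t,\bQ)$.
\end{teo}

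\begin{proof}
By Proposition \ref{promero} we may assume that $\varphi:\sY\dashrightarrow\sX^{(m)}$ is bimeromorphic. We use the notation of \S\ref{secR} for this map. Let $\zeta$ be a primitive $m$-th root of unity, acting on $\sX^{(m)}$ by $s\mapsto\zeta s$, and put $g=\varphi^{-1}\circ\zeta\circ\varphi$. This is a bimeromorphic self-map of $\sY$, holomorphic over $\Delta^*$. By Lemma \ref{lembir}, $g$ is also holomorphic at the general point of $Y_0$, and it restricts to the identity on $Y_0$. We will show that $g$ is holomorphic everywhere. Since $n\ge3$, the Milnor fibers are $2$-connected, and so
\begin{equation}\label{eqnh2}
H^2(\sX,\bZ)\cong H^2(X_t,\bZ).
\end{equation}

\emph{Case} (a). Let $\kappa\in H^2(\sY,\bR)$ restrict to a K\"ahler class on $Y_0$. By \eqref{eqnh2}, its restrictions to the fibers $Y_s$, $s\ne0$, come from a single class on $\sX$. Hence $g^*\kappa=\kappa$ on these fibers.

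Let $G\subset\sY\times\sY$ be the graph of $g$. For $s\neq 0$, its fiber $G_s$ is the graph of $g:Y_s\to Y_{\zeta s}$. It is homologous to the fiber $G_0$, which is an effective $n$-cycle on $Y_0\times Y_0$ containing the diagonal. Writing $\kappa_1,\kappa_2$ for the two pull-backs of $\kappa$, we get
$$\int_{G_0}(\kappa_1+\kappa_2)^n=\int_{Y_s}(2\kappa)^n=\int_{Y_0}(2\kappa)^n.$$
The last number is the contribution of the diagonal, and any other component of $G_0$ would contribute positively. So $G_0$ is the diagonal. Thus $G\to\sY$ is bijective, and $g$ is holomorphic.

\emph{Case} (b). By \eqref{eqnh2} and the exponential sequence, there is a relatively ample line bundle $H$ on $\sX$ whose class generates $H^2(X_t,\bZ)$ modulo torsion. Pull it back to $\sX^{(m)}$, and let $H_\sY$ be its transform on $\sY$. Then $p^*H_\sY=q^*H+N$ for a $p$-exceptional Cartier divisor $N$, and $-N$ is $p$-ample. By the negativity lemma $N$ is effective, and its support is a union of fibers of $p$ that includes all those of positive dimension. Since $K_\sX$ is numerically a multiple of $H$, the lemma also shows that $R$ is a multiple of $N$.

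Restricting to $V$ and pushing forward to $Y_0$ gives
$$H_\sY|_{Y_0}=p_{0*}q_0^*H+p_{0*}(N|_V).$$
Fix an ample divisor $A$ on $V$, and define the degree of a divisor $D$ on $Y_0$ to be $p_0^*D\cdot A^{n-1}$. Non-zero effective divisors have positive degree, and hence so does the first term on the right. All degrees are integral multiples of the degree of the left hand side. It follows that $p_{0*}(N|_V)=0$.

Thus, at the general point of any prime divisor $D\subset Y_0$, the map $\varphi$ is holomorphic and $R$ vanishes. By \eqref{eqnRV}, $D$ has discrepancy $0$ over $X_0$. As $X_0$ is terminal, $D$ is not mapped into $\Sigma$. Consequently $\varphi$ is a local isomorphism outside a closed analytic subset $B\subset Y_0$ of codimension at least $2$ in $Y_0$. Hence $g$ is holomorphic on $\sY\setminus B$, and it fixes $Y_0\setminus B$ pointwise.

Let $y\in B$. Choose coordinates $(z',z'',s)$ on a ball $U$ centered at $y$, with $z'\in\bC^2$, so that $B$ misses a small shell $\{\epsilon/2\le|z'|\le\epsilon,\ |z''|\le\delta\}$. For small $s$, the map $g$ sends this shell into $U$. By Hartogs' theorem, the coordinates of $g$ extend holomorphically to a neighborhood of $y$. So $g$ is holomorphic in this case as well.

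\emph{Conclusion.} The automorphism $g$ has order $m$ and fixes $Y_0$ pointwise. After averaging local coordinates it takes the form $(z,s)\mapsto(z,\zeta s)$. Therefore $\sY/\langle g\rangle$ is a smooth filling of $\sX$ with no base change, and the monodromy of $\sX\to\Delta$ is trivial.

By \eqref{eqnvan}, the monodromy on $H^n(F_x)$ is then unipotent, so the local monodromy at $x$ has Lefschetz number $1+(-1)^n\mu_x$. By A'Campo's theorem \cite{acampo}, this number is zero at every critical point of a holomorphic function on a manifold. Hence $n$ is odd and $\mu_x=1$; that is, $x$ is a node. Let $\delta_x$ be its vanishing cycle. The Picard--Lefschetz formula now gives $\sum_x\langle\eta,\delta_x\rangle^2=0$ for all $\eta\in H_n(X_t,\bQ)$. Thus every $\delta_x$ is zero.
\end{proof}

\section{Explicit examples}\label{secex}
We finish with a family to which the Main Theorem applies, and with three constructions that explain its hypotheses.

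\subsection{Hypersurfaces with finite monodromy}
Let $X_0\subset\bP^{n+1}$ be a hypersurface of degree $d\ge n+2$ with a single singular point, of type $A_1$ if $n$ is even and of type $A_2$ if $n$ is odd. For a general pencil through $X_0$, the monodromy has order $2$ or $6$ respectively. By Corollary \ref{cormain}, neither this pencil nor any other smoothing of $X_0$ has a smooth filling. For $(n,d)=(3,5)$ this is the example of Clemens about which Friedman asked in \cite{friedman2}; projective fillings of it were excluded by Wang (see \cite[\S6]{wang}).

\subsection{Ruled central fibers}
The family $z_0^d+\ldots+z_n^d=tz_{n+1}^d$ in $\bP^{n+1}$ has smooth total space. Its central fiber is a cone with one singular point, and $K_{X_0}$ is trivial or ample when $d\ge n+2$. After the base change $t=s^d$ the family is trivial over $\Delta^*$, so it has a projective filling.

\subsection{Singularities that are not lci}
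Let $k\ge2$. Consider the variety of square matrices of size $k+1$ and rank at most $1$, with $t$ the trace. The central fiber has dimension $n=2k$ and an isolated singularity at the origin. The total space of $\sO_{\bP^k}(-1)^{\oplus(k+1)}$ is a simultaneous resolution, with central fiber $T^*\bP^k$. This singularity arises globally by contracting a Lagrangian $\bP^k$ in a projective hyper-K\"ahler manifold. Deforming the manifold together with the contraction then gives a degeneration that has a smooth filling. Here $\mld(x)=n/2$, so the bound in Theorem \ref{teoobs}(1) is attained.

\subsection{A nodal threefold with a smooth filling}
Let $M$ be a smooth projective threefold that is not ruled, and let $C\subset M$ be a smooth curve. Choose an arc $\sigma:\Delta\to M$ that meets $C$ only at $t=0$, and is immersed and not tangent to $C$ there. Let $P\subset M\times\Delta$ be its graph.

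Blowing up $C\times\Delta$ and then the strict transform of $P$ gives a smooth projective family $\sY\to\Delta$. Blowing up in the opposite order gives a projective family $\sX\to\Delta$ that is isomorphic to $\sY$ over $\Delta^*$. In this second construction, the strict transform of $C\times\Delta$ is a smooth surface whose central fiber has one node. Near the node it has equations $z_3=z_1z_2-t=0$. Thus $\sX$ is smooth, and $t$ has a single critical point, near which $t=z_1z_2-z_3z_4$. The fiber $X_0$ is a threefold with one node that is birational to $M$, and $\sY$ is a projective filling. This is the exception in part (3) of the Main Theorem.

\begin{thebibliography}{KLSV18}

\bibitem[A'C73]{acampo} N. A'Campo, \emph{Le nombre de Lefschetz d'une monodromie}, Indag. Math. \textbf{35} (1973), 113--118.

\bibitem[Art70]{artin} M. Artin, \emph{Algebraization of formal moduli. II}, Ann. of Math. \textbf{91} (1970), 88--135.

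\bibitem[Bar75]{barlet} D. Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, Lecture Notes in Math. 482, Springer, 1975, 1--158.

\bibitem[Bat98]{batyrev} V. Batyrev, \emph{Stringy Hodge numbers of varieties with Gorenstein canonical singularities}, Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 1--32.

\bibitem[Bri71]{brieskorn} E. Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2, 1971, 279--284.

\bibitem[BR75]{br} D. Burns and M. Rapoport, \emph{On the Torelli problem for k\"ahlerian K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{8} (1975), 235--273.

\bibitem[Del68]{deligne} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968), 107--126.

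\bibitem[DL99]{dl} J. Denef and F. Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[Dur79]{durfee} A. Durfee, \emph{Fifteen characterizations of rational double points and simple critical points}, Enseign. Math. \textbf{25} (1979), 131--163.

\bibitem[EM04]{em} L. Ein and M. Musta\c{t}\u{a}, \emph{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem[EF26]{ef} D. Eriksson and G. Freixas i Montplet, \emph{Spectrum of singularities, analytic torsion and Calabi--Yau degenerations}, arXiv:2609.12849.

\bibitem[Fri83]{friedman1} R. Friedman, \emph{A degenerating family of quintic surfaces with trivial monodromy}, Duke Math. J. \textbf{50} (1983), 203--214.

\bibitem[Fri86]{friedman2} R. Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. \textbf{274} (1986), 671--689.

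\bibitem[Fuj78]{fujiki1} A. Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. RIMS \textbf{14} (1978), 1--52.

\bibitem[Fuj81]{fujiki2} A. Fujiki, \emph{A theorem on bimeromorphic maps of K\"ahler manifolds and its applications}, Publ. RIMS \textbf{17} (1981), 735--754.

\bibitem[Gau77]{gauduchon} P. Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris S\'er. A \textbf{285} (1977), 387--390.

\bibitem[Knu71]{knutson} D. Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. 203, Springer, 1971.

\bibitem[Kol96]{kollar} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KLSV18]{klsv} J. Koll\'ar, R. Laza, G. Sacc\`a and C. Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier \textbf{68} (2018), 2837--2882.

\bibitem[KM98]{km} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

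\bibitem[Li26a]{li1} M.-L. Li, \emph{Smooth limits of stable manifolds}, arXiv:2610.23457.

\bibitem[Li26b]{li2} M.-L. Li, \emph{Smooth limits of compact K\"ahler manifolds with vanishing first Chern class, II}, arXiv:2611.35598.

\bibitem[LM18]{lm} C. Liedtke and Y. Matsumoto, \emph{Good reduction of K3 surfaces}, Compos. Math. \textbf{154} (2018), 1--35.

\bibitem[Loo84]{looijenga} E. Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser. 77, Cambridge University Press, 1984.

\bibitem[LN24]{ln} L. Lunardon and J. Nicaise, \emph{Birational invariance of motivic zeta functions of $K$-trivial varieties, and obstructions to smooth fillings}, arXiv:2401.17772.

\bibitem[MM64]{mm} T. Matsusaka and D. Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. \textbf{86} (1964), 668--684.

\bibitem[Mor83]{morgan} J. Morgan, \emph{Topological triviality of various analytic families}, Duke Math. J. \textbf{50} (1983), 215--225.

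\bibitem[Nav87]{navarro} V. Navarro Aznar, \emph{Sur la th\'eorie de Hodge--Deligne}, Invent. Math. \textbf{90} (1987), 11--76.

\bibitem[PS08]{ps} C. Peters and J. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Pop09]{pop1} D. Popovici, \emph{Limits of projective and $\partial\bar\partial$-manifolds under holomorphic deformations}, arXiv:0910.2032.

\bibitem[Pop19]{pop2} D. Popovici, \emph{Adiabatic limit and deformations of complex structures}, arXiv:1901.04087.

\bibitem[RT19]{rt} S. Rao and I-H. Tsai, \emph{Deformation limit and bimeromorphic embedding of Moishezon manifolds}, arXiv:1901.10627.

\bibitem[Sch73]{schmid} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Ste83]{steenbrink} J. Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Proc. Sympos. Pure Math. 40, Part 2, Amer. Math. Soc., 1983, 513--536.

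\bibitem[Voi90]{voisin} C. Voisin, \emph{D\'eg\'en\'erations de Lefschetz et variations de structures de Hodge}, J. Differential Geom. \textbf{31} (1990), 527--534.

\bibitem[Wan98]{wangtop} C.-L. Wang, \emph{On the topology of birational minimal models}, J. Differential Geom. \textbf{50} (1998), 129--146.

\bibitem[Wan03]{wang} C.-L. Wang, \emph{Quasi-Hodge metrics and canonical singularities}, Math. Res. Lett. \textbf{10} (2003), 57--70.

\bibitem[Wi\'s91]{wisniewski} J. Wi\'sniewski, \emph{On deformation of nef values}, Duke Math. J. \textbf{64} (1991), 325--332.

\end{thebibliography}
\end{document}
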